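\documentclass{amsart}
\usepackage{amsfonts, amsbsy, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\x}{{\tt x}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Permutation Polynomials with Arbitrary Exponent]{Permutation Polynomials $\x^rh(\x^{q-1})$ with Arbitrary Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite field, permutation polynomial, power sum, exceptional rational function}

\subjclass[2020]{11T06, 11G20, 41A60}

\begin{abstract}
Let $q$ be a power of a prime $p$ and $f=\x^rh(\x^{q-1})$, where $h\in\Bbb F_{q^2}[\x]$, $h(0)\ne0$, and $h$ is not a scalar multiple of its conjugate reciprocal. We prove that if $p$ is large in terms of $\deg h$ alone and $f$ permutes $\Bbb F_{q^2}$, then $r$ is congruent modulo $q+1$ to a fraction with bounded numerator and denominator. For $h$ in general position, we find these fractions. As an application, we determine the permutation trinomials $\x^r(\x^{2(q-1)}+b\x^{q-1}+a)$ of $\Bbb F_{q^2}$ for all $r$ and all sufficiently large $p$.
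\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. A {\em permutation polynomial} (PP) of $\Bbb F_{q^2}$ is a polynomial that acts bijectively on $\Bbb F_{q^2}$. Many of the known PPs with few terms have the form
\begin{equation}\label{1.1}
f=\x^rh(\x^{q-1}),\qquad r\ge1,\quad h\in\Bbb F_{q^2}[\x],\quad h(0)\ne0,\quad \deg h=D.
\end{equation}
Hou \cite{Hou13} determined the PPs $\x^{q-2}+t\x^{q^2-q-1}$ with $t\in\Bbb F_q^*$. This is the case $h=\x^2+t$, $r=q^2-q-1\equiv1\pmod{q+1}$. His theorem has since been extended in two directions: to all quadratic $h$ with $r=1$ \cite{Hou15}, and, by Tang and Fan \cite{TF} following \cite{Hou16}, to $h=\x^2+a$ with $r$ arbitrary.

Write $h=\sum c_i\x^i$ and $h^*=\sum c_i^q\x^{D-i}$. When $h/h^*$ is constant, the problem reduces to one about monomials \cite{Zie13}. Otherwise the usual tool is the Hasse--Weil bound, which requires $q$ to be large in terms of both $D$ and $r$; see, for example, \cite{HPL}. It therefore misses almost all classes of $r$ modulo $q+1$. Our main result disposes of these classes for every $h$ when $p$ is large.

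\begin{thm}\label{T1.1}
For each $D\ge1$ there is a constant $C=C(D)$ with the following property. Let $f$ be as in \eqref{1.1}, where $p>C$ and $h/h^*$ is not constant. If $f$ is a PP of $\Bbb F_{q^2}$, then
\[
s(r-D)\equiv t\pmod{q+1}
\]
for some integers $s,t$ with $1\le s\le C$ and $|t|\le C$.
\end{thm}

Thus $r$ lies in a bounded set of classes modulo $q+1$, and this set depends only on $D$ and $q$. For $h$ in general position, the fraction $t/s$ is $0$, $\pm1$ or $\pm1/3$.

\begin{thm}\label{T1.2}
In Theorem~\ref{T1.1}, assume also that $hh^*$ is squarefree and that $h$ is not a polynomial in $\x^d$ for any $d>1$. If $C$ is large enough, then one can take either $t=0$, or $t=\pm1$ and $s\in\{1,3\}$.
\end{thm}

For $D=2$ we obtain a complete list. The binomials ($b=0$) are given by \cite{TF}.

\begin{thm}\label{T1.3}
There is an absolute constant $p_0$ such that the following holds for $p>p_0$. Let $f=\x^r(\x^{2(q-1)}+b\x^{q-1}+a)$, where $r\ge1$ and $a,b\in\Bbb F_{q^2}^*$, and let $\Delta=1-4a/b^2$. Then $f$ is a PP of $\Bbb F_{q^2}$ if and only if $\gcd(r,q-1)=1$ and either $(r,a,b)$ or $(4-r,1/a,b/a)$ satisfies one of the following:
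\begin{itemize}
\item[(i)] $\gcd(r-2,q+1)=1$, $a=b^{1-q}$, and $\Delta$ is a square of $\Bbb F_q^*$;
\item[(ii)] $r\equiv1\pmod{q+1}$, $b^2-a^2b^{q-1}-3a=0$, and $\Delta$ is a square of $\Bbb F_q^*$;
\item[(iii)] $3r\equiv5\pmod{q+1}$, $b^4+ab^2+7a^2=0$, $a^{q+1}=b^{q+1}$, and $\Delta$ is a square of $\Bbb F_q^*$;
\item[(iv)] $r\equiv\frac{q+5}2\pmod{q+1}$, $a^{\frac{q+1}2}=-1$, and either $b^{q+1}=4$ or $b^2=4a$.
\end{itemize}
These conditions are sufficient for every $p\ge5$.
\end{thm}

Cases (i) and (ii) are known \cite{Hou15,Zie13}. We have not found (iii) or (iv) in the literature. Case (iii), which contains the PP $\x^{35}-2\x^{23}+2\x^{11}$ of $\Bbb F_{169}$, comes from an isogeny of degree $7$. For earlier constructions of permutations from isogenies, see \cite{BT,GMS}.

The binomials of \cite{Hou13} correspond to a hypergeometric identity in characteristic $0$. To prove Theorem~\ref{T1.1}, we show that identities of this kind can hold only for rational parameters. Call a rational function {\em admissible} if it is nonconstant and has no zero or pole at $0$ or $\infty$. Put
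\[
\omega_z=\frac{dx}{x-z}-\frac{dx}x=\frac{z\,dx}{x(x-z)}.
\]
Near $x=b$, the power $(x/b)^e$ always denotes the branch with value $1$ at $b$.

\begin{thm}\label{T1.4}
Let $R\in\Bbb C(x)$ be admissible and let $\nu\in\Bbb C$. To each pole $b$ of $R$, assign a zero $b^*$ of $R$ and a number $\lambda_b\in\Bbb C^*$. For integers $k\ge1$ and $c$, let
\[
F(k,c)=\sum_b\lambda_b^k\Res_b\bigl[(x/b)^{k\nu}(x/b^*)^{-c}R^k\omega_{b^*}\bigr].
\]
\begin{itemize}
\item[(i)] If $\theta\in\Bbb R\setminus\Bbb Q$, then $F(k,\lfloor k\theta\rfloor)\ne0$ for some $k$.
\item[(ii)] If $F(k,0)=0$ for all $k$, then $\nu$ is a positive rational number.
\end{itemize}
\end{thm}

We prove Theorem~\ref{T1.4} in Section 2, and Theorems~\ref{T1.1}, \ref{T1.2} and \ref{T1.3} in Sections 3, 4 and 5. Two ideas in Section 3 were used earlier for $h=\x^2+a$. Power sums are evaluated as residues in \cite{TF}. In \cite{Hou16,TF}, the exponent is first restricted modulo $p$ and then tested with power sums whose orders are near a power of $p$.

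\medskip

\noindent{\bf Remark.} The constants $C(D)$ and $p_0$ come from a compactness argument, and we give no values for them. We do not know whether the hypothesis on $p$ can be removed from Theorem~\ref{T1.1}. The results of \cite{Hou13,Hou15,TF} need no such hypothesis.

\section{Proof of Theorem~\ref{T1.4}}

Let $R\in\Bbb C(x)$ be admissible, $\xi\in\Bbb C^*$, and
\[
\Omega=\xi\,\frac{dx}x+\frac{dR}R.
\]
The poles of $\Omega$ are $0$, $\infty$, and the zeros and poles of $R$, and they are all simple. Let $X$ be their complement in the Riemann sphere. Then $|\Omega|$ is a complete flat metric on $X$, with a half-infinite cylinder around each pole of $\Omega$. Its cone points are the zeros of $\Omega$, which we call {\em saddles}.

Fix $\beta$ with $|\beta|=1$ and $\operatorname{Re}\beta>0$. A path is {\em ascending} if $\int\Omega$ moves along it in the direction $\beta$. By avoiding countably many $\beta$, we may assume that
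\begin{itemize}
\item[(a)] no ascending path leads from a saddle to a saddle;
\item[(b)] $\operatorname{Re}(\beta/\xi)\ne0$, so that one of $0,\infty$ attracts all nearby ascending paths.
\end{itemize}
A {\em ray} is an ascending path of infinite length that starts at a saddle. There are finitely many rays. If a ray converges to a point of $\Bbb C^*$, that point is a pole $b$ of $R$, and we write $\rho\to b$.

Parametrize a ray $\rho$ as $x_\rho(\tau)$, where $\tau\in\beta\,\Bbb R_{\ge0}$ and $d\tau=\Omega$. Then $x_\rho$ is a Puiseux series at $\tau=0$, and its conjugates describe the other rays from the same saddle. By (a), it continues along the Hankel contour $H_T$ that goes from $-\beta T$ around $0$ and back to $-\beta T$.

\begin{lem}\label{L2.1}
{\rm(i)} Let $b$ be a pole of $R$, let $g$ be a rational function without poles in $X$, and let $\eta>0$. Put $\Phi=(x/b)^eR^kg\,dx/x$. If $T$ is large enough and $H_T$ is suitably oriented, then, as $k\to\infty$ with $e-k\xi$ bounded,
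\[
\Res_b\Phi=\frac1{2\pi i}\sum_{\rho\to b}\int_{H_T}\Phi(x_\rho(\tau))+O(\eta^k),
\]
where $(x/b)^e$ is continued from $b$ along $\rho$.

{\rm(ii)} Some saddle has a ray that ends at a pole of $R$ and a ray that does not.
\end{lem}

\begin{proof}
(i) Let $n$ be the order of the pole $b$. The function $\sigma=\xi\log(x/b)+\log R$ identifies a punctured neighborhood of $b$ with a right half of the cylinder $\Bbb C/2\pi in\Bbb Z$. By completeness, the inverse $x(\sigma)$ continues to the left along each line of direction $\beta$ until it reaches a saddle. This happens on exactly one line for each $\rho\to b$. So $x(\sigma)$ is holomorphic on the cylinder slit along finitely many half-lines, and by (a) it extends to both edges of each slit. We have
\[
(x/b)^eR^k=\exp\bigl(k\sigma+(e-k\xi)\log(x/b)\bigr).
\]
Now move the contour of integration to the left, past $\operatorname{Re}\sigma=\log\eta$ and past the tips of all the slits.

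(ii) Assume the contrary. Each edge of a slit maps to a descending path from a saddle. This path lies between two adjacent rays, both of which end at poles of $R$, so it is the image of exactly two edges. Glue the slit cylinders of all the poles along these pairs of edges. The resulting surface is complete and maps to $X$ by a local isometry, so it maps onto $X$. Then every ascending path that does not run into a saddle ends at a pole of $R$, contrary to (b).
\end{proof}

By a {\em character} we mean a homomorphism to $\Bbb C^*$.

\begin{lem}\label{L2.2}
Let $\mathcal L$ be a lattice. Let $l:\mathcal L\to\Bbb Z$ and $\pi:\mathcal L\to\Bbb R^n$ be homomorphisms that together give coordinates on $\mathcal L\otimes\Bbb R$, and assume that $\{\pi(w):l(w)>l_0\}$ is dense for every $l_0$. Let $U\subset\Bbb R^n$ be nonempty, bounded and open. Let $\chi_1,\dots,\chi_N$ $(N\ge1)$ be distinct characters of $\mathcal L$, let $P_i$ be nonzero polynomials, and let $\gamma_i\in\Bbb R$. Then a function on $\pi^{-1}(U)$ of the form
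\[
\sum_i\chi_i\,l^{-\gamma_i}\bigl(P_i(\pi)+o(1)\bigr)\qquad(l\to\infty)
\]
takes nonzero values at points with $l$ arbitrarily large.
\end{lem}

\begin{proof}
On $\pi^{-1}(U)$ we have $|\chi_i|\asymp\varrho_i^l$ for some $\varrho_i>0$. Keep the terms with the largest $\varrho_i=\varrho$ and, among them, those with the least $\gamma_i$. Say the term $i=1$ is kept. If the conclusion fails, the kept terms satisfy $\sum\chi_iP_i(\pi)=o(\varrho^l)$.

By density, the $w$ with $\pi(w)$ in any given neighborhood of $0$ generate $\mathcal L$. So for each $i\ne1$ there is $w_i$ with $\pi(w_i)$ as small as we like and $\chi_i(w_i)\ne\chi_1(w_i)$. Let $S_i$ be the shift by $w_i$, and apply the operator $\prod_{i\ne1}(S_i-\chi_i(w_i))^{1+\deg P_i}$. This gives $\chi_1P(\pi)=o(\varrho^l)$ for $\pi$ in a smaller open set, where $P\ne0$. This contradicts density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
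(i) Assume that $F(k,\lfloor k\theta\rfloor)=0$ for all $k$. These equations are algebraic over $\Bbb Q$ in the data. After applying an automorphism of $\Bbb C$ to the data, we may therefore assume that $\xi=\nu-\theta\ne0$.

Put $\alpha=k\theta-c\in(0,1)$ and $V_\rho(\tau)=\log(x_\rho(\tau)/x_\rho(0))$. In Lemma~\ref{L2.1}~(i), a ray $\rho\to b$ contributes
\[
\frac{\chi_\rho(k,c)}{2\pi i}\int_{H_T}\exp(k\tau)\,\frac{\exp(\alpha V_\rho)\,V_\rho'}{w_\rho\exp(V_\rho)-1}\,d\tau
\]
to $F(k,c)$. Here $\chi_\rho$ is the character of $\Bbb Z^2$ given by the value of $\lambda_b^k(x/b)^{k\nu}(x/b^*)^{-c}R^k$ at $x_\rho(0)$, and $w_\rho=x_\rho(0)/b^*=\chi_\rho(0,1)^{-1}\ne1$.

For each character $\chi$, let $W_\chi(\tau,\alpha)$ be the sum of the fractions under the integral sign over all $\rho$ with $\chi_\rho=\chi$. It is a Puiseux series in $\tau$ with exponents $>-1$ and coefficients in $\Bbb C[\alpha]$. If all its exponents are integers, the corresponding integral is $0$. Otherwise, by Watson's lemma, the integral is $k^{-\gamma}(P(\alpha)+o(1))$ with $P\ne0$. By Lemma~\ref{L2.2}, the second alternative never occurs. So each $W_\chi$ is single-valued at $\tau=0$ for all $\alpha$.

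The functions $\alpha\mapsto\exp(\alpha V)$ with distinct $V$ are linearly independent. Hence each family $\{V_\rho:\chi_\rho=\chi\}$ is stable under conjugation of Puiseux series. Every member of such a family has a finite limit as $\tau\to\infty$ in the direction $\beta$. So whenever one ray from a saddle ends at a pole of $R$, all of them do. This contradicts Lemma~\ref{L2.1}~(ii).

(ii) For large $\operatorname{Re}\sigma$, let $x_1(\sigma),\dots,x_N(\sigma)$ be all the solutions near $b$ of the equations $\lambda_b(x/b)^\nu R=\exp\sigma$, as $b$ runs over the poles. Let $b_i$ be the pole near $x_i$. The differential $\sum_i\omega_{b_i^*}(x_i)$ is holomorphic in $z=\exp(-\sigma)$, and $F(k,0)$ is its coefficient of $z^{k-1}dz$. Therefore
\begin{equation}\label{2.1}
\sum_i\omega_{b_i^*}(x_i)=0.
\end{equation}

Suppose that $\nu=0$. Then the $x_i$ are algebraic in $z$, and $\prod_i(1-b_i^*/x_i)$ is constant. At a place where $x_1=0$, no $R(x_i)$ vanishes, so this product has a pole. Hence $\nu\ne0$.

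Take $\xi=\nu$ and $g_i=\omega_{b_i^*}/\Omega$, so that \eqref{2.1} reads $\sum_ig_i(x_i)=0$. We have $g_i(0)=-1/\nu$ and $g_i(b_i^*)=1/\ord_{b_i^*}R$, and $g_i$ vanishes at the other poles of $\Omega$.

A path traced by one $x_i$ in $X$ determines a path of the same length in the $\sigma$-plane. After a small perturbation to avoid the saddles, all the $x_j$ continue along it, and each moves by at most that length. Let $L_i=3^{-i}L$ with $L$ large. Move $x_1$ to depth $L_1$ in the cylinder at $0$. Then, for $i=2,\dots,N$, if $x_i$ is not yet at depth at least $L_i$ in some cylinder, move it there along a path of length at most $L_i+O(1)$. At the end, each $x_i$ is at depth at least $L_i/2-O(1)$ in a cylinder, and $x_1$ is still in the cylinder at $0$. Letting $L\to\infty$ gives $-A/\nu+B=0$ with $A\in\Bbb Z_{\ge1}$ and $B\in\Bbb Q_{\ge0}$. Hence $\nu\in\Bbb Q_{>0}$.
\end{proof}

\section{Proof of Theorem~\ref{T1.1}}

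Let $\mu_n$ denote the group of $n$th roots of unity, and put $\mu=\mu_{q+1}$. By \cite[Lemma~2.1]{Zie09}, the polynomial \eqref{1.1} is a PP of $\Bbb F_{q^2}$ if and only if $\gcd(r,q-1)=1$, $h$ has no root in $\mu$, and
\begin{equation}\label{3.1}
G=x^mR,\qquad\text{where } m=D-r,\quad R=h/h^*,
\end{equation}
permutes $\mu$. (On $\mu$ we have $1/G=x^rh^{q-1}$.) Under the hypothesis of Theorem~\ref{T1.1}, $R$ is admissible. For $z\in\overline{\Bbb F}_q^{\,*}$, put $z^*=z^{-q}$. Then
\begin{equation}\label{3.2}
\ord_{z^*}R=-\ord_zR.
\end{equation}
In this section and the next, $a$ runs over the zeros of $R$ and $b$ over its poles. A {\em symmetry} of an admissible $R$ is a constant $\zeta\ne0$ such that $R(\zeta x)/R(x)$ is constant. Setting $x=0$ shows that then $R(\zeta x)=R(x)$.

\begin{lem}\label{L3.1}
Let $R\in\overline{\Bbb F}_q(x)$ be admissible and satisfy \eqref{3.2}, and let $k,l\ge1$.

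{\rm(i)} If $1\le e\le q$ and $k\deg R\le q$, then
\[
\sum_{x\in\mu}x^eR(x)^k=-\sum_b\Res_b[x^eR^k\omega_{b^*}].
\]

{\rm(ii)} If $Q$ is a power of $p$, $l\deg R<Q$, $-Q<e_0\le0$ and $e_1\in\Bbb Z$, then
\[
\Res_b[x^{e_0+Qe_1}R^{Qk-l}\omega_{b^*}]=\sum_a\Res_a[x^{e_0}R^{-l}\omega_{b^*}]\cdot\bigl(\Res_b[x^{e_1}R^k\omega_a]\bigr)^Q.
\]
\end{lem}

\begin{proof}
(i) The differential $x^{e-1}R^kdx/(x^{q+1}-1)$ is regular at $0$ and $\infty$, and has residue $x^eR(x)^k$ at $x\in\mu$. Use the residue theorem and the congruence $x^{q+1}\equiv x/b^*\pmod{(x-b)^q}$.

(ii) The differential $\Phi=x^{e_0}R^{-l}\omega_{b^*}$ is regular at $\infty$, and its poles have order at most $Q$. So $\Phi-\sum_a(\Res_a\Phi)\,\omega_a$ is a linear combination of differentials $(x-z)^{-i}dx$ with $2\le i\le Q$. Let $g=x^{e_1}R^k$. Since $g^Q(x-z)^{-i}=(g/(x-z))^Q(x-z)^{Q-i}$, the residue $\Res_b[g^Q(x-z)^{-i}dx]$ is $0$ for $2\le i\le Q$, and is $(\Res_b[g\,dx/(x-z)])^Q$ for $i=1$.
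\end{proof}

When $q$ is prime, Lemma~\ref{L3.1}~(i) and Theorem~\ref{T1.4} suffice. In general we also need a two-parameter companion of Theorem~\ref{T1.4}, for the following data.
\begin{itemize}
\item Admissible $R,\tilde R\in\Bbb C(x)$, and a bijection $z\mapsto\tilde z$ from the zeros and poles of $R$ to those of $\tilde R$ with $\ord_{\tilde z}\tilde R=\ord_zR$.
\item A nonempty set $\mathcal B$ of poles of $R$ such that no symmetry of $\tilde R$ carries one of the points $\tilde b$ ($b\in\mathcal B$) to another, and a zero $b^*$ of $R$ for each $b\in\mathcal B$.
\item Numbers $\nu\in\Bbb Z_{\ge1}$, $u\in\Bbb C^*$, $v\in\Bbb C$, and characters $\Lambda_{ab}$ of $\Bbb Z^3$ with $\Lambda_{ab}(0,0,1)=b^*/a$.
\end{itemize}
For integers $k,l\ge1$ and $n$, put
\[
\begin{split}
E(k,l,n)=\sum_{b\in\mathcal B}\sum_a\Lambda_{ab}(k,l,n)&\Res_a\bigl[(x/a)^{-\nu l-vk-n}R^{-l}\omega_{b^*}\bigr]\\
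\cdot&\Res_{\tilde b}\bigl[(x/\tilde b)^{\nu k-ul}\tilde R^k\omega_{\tilde a}\bigr].
\end{split}
\]

\begin{lem}\label{L3.2}
Let $\theta\in\Bbb R$, $\alpha\in\{0,1\}$ and $\epsilon_0>0$. There are $k,l\ge1$ with $k<\epsilon_0l$ such that
\begin{itemize}
\item[(i)] $E(k,l,\lfloor k\theta\rfloor)\ne0$, if $\theta\notin\Bbb Q$;
\item[(ii)] $k\theta\in\Bbb Z$ and $E(k,l,k\theta-\alpha)\ne0$, if $\theta\in\Bbb Q$.
\end{itemize}
\end{lem}

\begin{proof}
$1^\circ$ We apply Lemma~\ref{L2.2} with $k=\epsilon l+O(1)$. Here $\epsilon\in(0,\epsilon_0)$ is small and {\em generic}, that is, outside a countable set.

In case (i), take $\mathcal L=\Bbb Z^3$, $\pi=(k-\epsilon l,\,k\theta-n)$, $U=(0,1)^2$ and $\alpha=0$. Use an automorphism of $\Bbb C$ to arrange that $v+\theta\ne0$. In case (ii), take $\mathcal L=\{(k,l,n)\in\Bbb Z^3:n=k\theta\}$, $\pi=k-\epsilon l$ and $U=(0,1)$. In both cases the density hypothesis holds by Kronecker's theorem.

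Replacing $n$ with $n-\alpha$ amounts to multiplying $\omega_{b^*}$ by $(x/b^*)^\alpha$. Write
\[
(x/b^*)^\alpha\omega_{b^*}=g_b\,\frac{dx}x,\qquad\omega_{\tilde a}=\tilde g_a\,\frac{dx}x,\qquad L=\frac{xR'}R,\qquad\tilde L=\frac{x\tilde R'}{\tilde R}.
\]
The function $g_b$ has degree one and no zero in $\Bbb C^*$. Both $L$ and $\tilde L$ vanish at $0$ and $\infty$.

$2^\circ$ We evaluate the second residue in $E$. Let $j$ be the order of the pole $\tilde b$, and put $x=\tilde b\exp(\epsilon Z)$. Up to a constant, the phase $(\nu-u/\epsilon)\log x+\log\tilde R$ equals $-uZ-j\log Z+O(\epsilon)$. For $\epsilon=0$, its real part on the circle $|Z|=j/|u|$ has a unique maximum, which is nondegenerate and lies at the critical point $Z=-j/u$. For small $\epsilon$, the same is true of the circle through the nearby critical point $x=y_b(\epsilon)$. This point satisfies
\begin{equation}\label{3.3}
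\tilde L(y_b)=u/\epsilon-\nu,\qquad y_b\to\tilde b\ \text{ as }\epsilon\to0.
\end{equation}
By Laplace's method, the residue is
\[
C_b\,\psi_b\,l^{-1/2}\bigl(\tilde g_a(y_b)+o(1)\bigr),
\]
where $C_b\ne0$ and $\psi_b$ is the character $(y_b/\tilde b)^{\nu k-ul}\tilde R(y_b)^k$. If $y_{b_1}/y_{b_2}$ is independent of $\epsilon$, then by \eqref{3.3} it is a symmetry of $\tilde R$ carrying $\tilde b_2$ to $\tilde b_1$. Thus
\begin{equation}\label{3.4}
y_{b_1}/y_{b_2}\ \text{is nonconstant for distinct}\ b_1,b_2\in\mathcal B.
\end{equation}

$3^\circ$ Assume that $v+\theta=0$. Then we are in case (ii), and the first residue is $a^{\nu l}\Res_a[\phi^{-l}g_b\,dx/x]$, where $\phi=x^\nu R$. Apply Lemma~\ref{L2.1} to $1/R$ with $\xi=-\nu$, and then Watson's lemma. Up to $O(\eta^l)$ for every $\eta>0$, the residue is a finite sum of terms $\lambda^ll^{-\gamma}(c+o(1))$ with $c\ne0$ and with distinct $\lambda$. These terms do not depend on $\epsilon$.

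We claim that the sum is not empty when $a=b^*$. Let $x_1,\dots,x_j$ be the solutions of $\phi(x)=z$ that tend to $a$ as $z\to0$. Then $\sum_ig_b(x_i)\,dx_i/x_i=P(z)\,dz/z$, where $P(z)=\sum_{l\ge0}\Res_a[\phi^{-l}g_b\,dx/x]\,z^l$ and $P(0)=1$. If the sum were empty, $P$ would be entire. Continue the $x_i$ along a loop after which one of them tends to $0$ as $z\to0$. The differential $g_b\,dx/x$ has residue $1$ at $a$, and its only other pole has residue $-1$. Hence $P(0)\le(j-1)/j$, which is a contradiction.

The characters occurring in $E$ are $\Lambda_{ab}\lambda^l\psi_b$. By \eqref{3.4}, for generic $\epsilon$, those with different $b$ differ at $(0,1,0)$. For a given character, the terms with the least $\gamma$ have total coefficient $C_b\sum c_a\tilde g_a(y_b)$, where the $a$ are distinct and $c_a\ne0$. This is nonzero for generic $\epsilon$, so Lemma~\ref{L2.2} applies.

$4^\circ$ Assume that $v+\theta\ne0$. Apply Lemma~\ref{L2.1} to $1/R$ with $\xi=-\nu-\epsilon(v+\theta)$. The saddles are the roots of
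\begin{equation}\label{3.5}
L(x)=-\nu-\epsilon(v+\theta).
\end{equation}
For small $\epsilon>0$ they are simple, and they are nonconstant algebraic functions of $\epsilon$. So each saddle has exactly two rays. A ray $\rho\to a$ contributes
\[
\kappa_\rho\,\chi_\rho\,l^{-1/2}\bigl(g_b(x_\rho(0))+o(1)\bigr)
\]
to the first residue. Here the character $\chi_\rho$ is the value of $(x/a)^{-\nu l-vk-n}R^{-l}$ at $x_\rho(0)$, and $\kappa_\rho\ne0$ is a fixed multiple of the coefficient of $\tau^{1/2}$ in $\log x_\rho(\tau)$. The two rays from a saddle have opposite $\kappa_\rho$, and the symmetries of $R$ permute the rays and preserve $\kappa_\rho$.

If both rays from a saddle end at the same $a$ and have the same $\chi_\rho$, their integrals cancel exactly, and we discard them. By Lemma~\ref{L2.1}~(ii), some ray remains. Group the remaining pairs $(b,\rho)$ by the character $\Lambda_{ab}\chi_\rho\psi_b$. By Lemma~\ref{L2.2}, it suffices to show that each group has nonzero leading coefficient.

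Take two pairs in one group, with poles $b_1,b_2$ and saddles $x_1,x_2$. Evaluating the character at $(0,1,0)$ gives
\[
x_1^\nu R(x_1)(y_{b_1}/\tilde b_1)^u=c\,x_2^\nu R(x_2)(y_{b_2}/\tilde b_2)^u,
\]
where $c$ lies in a finite set independent of $\epsilon$. Since $\epsilon$ is generic, this holds identically in $\epsilon$. Therefore
\begin{equation}\label{3.6}
\nu\,d\log\frac{x_1}{x_2}+d\log\frac{R(x_1)}{R(x_2)}+u\,d\log\frac{y_{b_1}}{y_{b_2}}=0
\end{equation}
on a compact Riemann surface $S$ on which $\epsilon$, the saddles and the $y_b$ are all meromorphic. At a zero or pole of $R(x_1)$ or $R(x_2)$ we have $\epsilon=\infty$. There $x_1,x_2,y_{b_1},y_{b_2}\in\Bbb C^*$, by \eqref{3.3}, \eqref{3.5} and the fact that $\nu\ne0$. Taking residues in \eqref{3.6}, we see that $R(x_1)/R(x_2)$ is constant. Since $L(x_1)=L(x_2)\ne0$, the ratio $x_1/x_2$ is also constant, and so it is a symmetry of $R$. Now \eqref{3.6} and \eqref{3.4} give $b_1=b_2$.

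Thus, up to a nonzero factor, the leading coefficient of a group is
\[
\Theta=\sum_\rho\pm\,g_b(\zeta_\rho x)\,\tilde g_{a_\rho}(y_b),
\]
where $b$ and the saddle $x$ are fixed, $\zeta_\rho$ is a symmetry, and $\rho$ goes from $\zeta_\rho x$ to $a_\rho$. Only finitely many expressions $\Theta$ can arise, so it suffices to show that $\Theta$ is not identically zero on $S$.

Fix one of the endpoints $a$. The rays $\rho$ in the group with $a_\rho=a$ give distinct rays $\zeta_\rho^{-1}\rho$ from $x$, so there are at most two of them. If there are two, they have opposite signs, and they have distinct $\zeta_\rho$ because they were not discarded. So the coefficient of $\tilde g_a(y_b)$ in $\Theta$ is $\pm g_b(\zeta x)$, or $g_b(\zeta x)-g_b(\zeta'x)$ with $\zeta\ne\zeta'$.

At a point of $S$ where $y_b=\tilde a$, we have $\epsilon=0$ and $L(x)=-\nu$. There $x\in\Bbb C^*$ and $R(x)\ne0,\infty$. Hence all the $g_b(\zeta_\rho x)$ are finite, and the above coefficient is nonzero. So $\Theta$ has a pole at this point.
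\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
$1^\circ$ Assume that the theorem fails for some $D$. Then there is a sequence of permutations $G=x^mR$ of $\mu$, with $p\to\infty$ and $\deg R\le D$, along which every fixed congruence $sm\equiv t\pmod{q+1}$ with $s\ge1$ eventually fails.

Let $\mu_d$ be the group of symmetries of $R$. We may assume that $d\mid q+1$. Indeed, write $R=R_0(x^d)$, let $d_0=\gcd(d,q+1)$, and choose $j$ prime to $q+1$ with $jd\equiv d_0\pmod{q+1}$. On $\mu$ we have $G(x^j)=x^{jm}R_0(x^{d_0})$. The function $R_0(x^{d_0})$ still satisfies \eqref{3.2}, and $sjm\equiv t$ implies $sd_0m\equiv dt$.

Fix a nonprincipal ultrafilter on the index set. Limits of real numbers are taken along it, and our assertions are made for almost all indices. In particular, $d$, the orders of the zeros and poles, and the permutation $z\mapsto z^*$ of these points are constant. The ultraproduct of the fields $\overline{\Bbb F}_q$ has characteristic $0$, and we embed it in $\Bbb C$. Thus every sequence of field elements, or of integers read modulo $p$, has an {\em image} in $\Bbb C$.

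For fixed $k$ and large $p$, the binomial series expresses a residue such as $\Res_b[(x/b)^eR^k\omega_a]$ as a fixed polynomial over $\Bbb Q$. Its variables are $e$, the value $R(\infty)^{\pm1}$, the zeros and poles of $R$, their inverses, and the inverses of their differences. So identities among such residues pass to the images.

$2^\circ$ Take $0\le m\le q$, and suppose that $\theta_0=\lim m/(q+1)$ is irrational. Fix $k\ge1$, and put $c=\lfloor k\theta_0\rfloor$ and $e=km-c(q+1)$. Then $1\le e\le q$, $e\equiv km-c\pmod p$, and $b^e=(b^m)^k(b/b^*)^{-c}$. Since $\sum_{x\in\mu}G(x)^k=0$, Lemma~\ref{L3.1}~(i) gives $F(k,c)=0$, where $\nu$ and $\lambda_b$ are the images of $m$ and $b^m$. This contradicts Theorem~\ref{T1.4}~(i).

So there is a fixed $s\ge1$ such that $sm\equiv M\pmod{q+1}$ with $M=o(q)$. By $1^\circ$, $M\ne0$. Replacing $G(x)$ with $G(1/x)$ if necessary, we may assume that $M>0$. For every fixed $k\ge1$ we have $\sum_{x\in\mu}x^{kM}R^{ks}=0$. By Lemma~\ref{L3.1}~(i) and Theorem~\ref{T1.4}~(ii), applied to $R^s$, the image $\nu$ of $M$ is a positive rational number. Multiplying $s$ and $M$ by a fixed integer, we may assume that $\nu\in\Bbb Z$ and $d\mid M$. Then $M\equiv\nu\pmod p$, and $M\ne\nu$ by $1^\circ$. Hence
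\[
M=\nu+Qu,\qquad p\nmid u,
\]
where $Q$ is a power of $p$ with $p\le Q\le q/p$.

$3^\circ$ From now on we write $R$ for $R^s$. Put $\delta=M/(q+1)$ and $Q\delta=v+\vartheta$, where $v\in\Bbb Z$ and $0\le\vartheta<1$. Let $\theta=\lim\vartheta$. Fix $k,l\ge1$ with $k\vartheta-l\delta\notin\Bbb Z$, and put
\[
n=\lfloor k\vartheta-l\delta\rfloor,\quad c=vk+n,\quad e_0=-\nu l-c,\quad e_1=Mk-ul-cq/Q.
\]
Then $c=\lfloor(Qk-l)\delta\rfloor=o(Q)$, so $-Q<e_0\le0$. Moreover,
\[
e:=e_0+Qe_1=(Qk-l)M-c(q+1)\in[1,q],\qquad e_1\equiv\nu k-ul\pmod p.
\]
The sum of $G^{s(Qk-l)}$ over $\mu$ is $0$, so $\sum_b\Res_b[x^eR^{Qk-l}\omega_{b^*}]=0$. Since $d$ divides both $e$ and $q+1$, the terms of this sum are constant on the $\mu_d$-orbits. We may therefore restrict the sum to a set $\mathcal B$ of orbit representatives.

Apply Lemma~\ref{L3.1}~(ii) and pass to the images. Let a tilde denote the image of the $Q$th power, and let $\Lambda_{ab}$ be the image of $a^{e_0}b^{Qe_1}$. This is a character in $(k,l,n)$ with value $b^*/a$ at $(0,0,1)$. The image of $u$ is nonzero. We obtain
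\begin{equation}\label{3.7}
E(k,l,n)=0.
\end{equation}

If $\theta\notin\Bbb Q$, then \eqref{3.7} holds for all $k,l\ge1$ with $n=\lfloor k\theta\rfloor$. If $\theta\in\Bbb Q$, take $k\theta\in\Bbb Z$, and let $\kappa=\lim(\vartheta-\theta)/\delta\in[-\infty,\infty]$. When $\kappa=\infty$, \eqref{3.7} holds for all $l$ with $n=k\theta$. When $\kappa<\infty$, it holds with $n=k\theta-1$ whenever $l/k>\kappa$. Each case contradicts Lemma~\ref{L3.2}.
\end{proof}

\section{Proof of Theorem~\ref{T1.2}}

In this section and the next, ``bounded'' means bounded in terms of $D$, and $p$ is large. We give $\Bbb P^1$ the $\Bbb F_q$-structure whose Frobenius map is $z\mapsto z^{-q}$. It is isomorphic to the usual one, its set of rational points is $\mu$, and $x$ and $R$ are defined over $\Bbb F_q$ for this structure.

A rational function $\phi$ over $\Bbb F_q$ is {\em exceptional} if the diagonal is the only absolutely irreducible component of the curve $\phi(x')=\phi(x)$ that is defined over $\Bbb F_q$. An exceptional function permutes the rational points, and its composition factors over $\Bbb F_q$ are exceptional \cite{GTZ}. An absolutely irreducible curve of bounded degree that is not defined over $\Bbb F_q$ has $O(1)$ rational points.

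\begin{lem}\label{L4.1}
Let $Z\subset\Bbb P^1\times\Bbb P^1$ be an absolutely irreducible curve and $w$ a function on $Z$, both of bounded degree and defined over $\Bbb F_q$. Assume that $w$ has a simple zero or pole. Then each coset of a subgroup of bounded index $g$ in $\mu$ contains the value of $w$ at $q/g+O(\sqrt q)$ rational points of $Z$.
\end{lem}

\begin{proof}
For $c\in\mu$, the cover $cz^g=w$ of $Z$ is absolutely irreducible and defined over $\Bbb F_q$. Apply the Hasse--Weil bound to it.
\end{proof}

The {\em type} of a rational function is the list of the orders of its nontrivial inertia groups, one for each branch point.

\begin{lem}\label{L4.2}
Let $\phi$ be exceptional and indecomposable over $\Bbb F_q$, of degree $n$ with $1<n<p$. If its type has two equal odd entries, then the type is $(n,n)$ or $(3,3,3)$.
\end{lem}

\begin{proof}
By \cite[Theorem~1.4]{GMS}, an indecomposable arithmetically exceptional function of degree $n>1$ over a number field has one of the types $(n,n)$, $(2,2,n)$, $(2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,4,5)$, $(2,2,2,2,2)$, $(2,3,j)$ with $6\le j\le10$, or $(2,2,2,j)$ with $2\le j\le4$. (This theorem uses the classification of finite simple groups.)

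Since $p>n$, the cover $\phi$ is tame. It lifts to the Witt ring of $\Bbb F_q$ with the same type and the same arithmetic and geometric monodromy groups \cite[Exp.~XIII]{SGA}. Descend the lift to a finitely generated field, and specialize it to a number field by Hilbert's irreducibility theorem, preserving these data. The quotient of the two monodromy groups is cyclic, so the resulting function is arithmetically exceptional by Fried's criterion \cite[\S2]{GMS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
The function $R$ has simple zeros and poles and no symmetry other than $1$. By Theorem~\ref{T1.1}, we have $g(sm-t)\equiv0\pmod{q+1}$ with $g,s,t$ bounded, $g,s\ge1$ and $\gcd(s,t)=1$. Assume that $t\ne0$. Using $x\mapsto1/x$, we may take $t>0$. Let $\phi=x^tR^s$. Let $\psi(x)=x^{sm-t}$, an endomorphism of $\mu$ with bounded image.

$1^\circ$ We show that $\phi$ is exceptional and that $sm\equiv t\pmod{q+1}$. For $\zeta\in\psi(\mu)$, let $Z_\zeta$ be the curve $\phi(x')=\zeta\phi(x)$. Choose integers $i,j$ with $is+jt=1$, and put $u=x'/x$, $v=R(x')/R(x)$ and $w=u^iv^{-j}$. On $Z_\zeta$ we have $u=w^s\zeta^j$ and $v=w^{-t}\zeta^i$. So at a rational point,
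\[
G(x')/G(x)=\psi(w)\,\zeta^{jm+i}.
\]

Consider a component of $Z_\zeta$ other than the diagonal. Since $R$ has no nontrivial symmetry, $w$ is not constant on it. At a zero of $w$, either $x'=0$ and $R(x)=0$, or $x=\infty$ and $R(x')=\infty$. There the curve has the local form $X^s=Y^t$, with $u$ a unit times $Y$. So $u$ has order $s$, and the zero of $w$ is simple. If the component were defined over $\Bbb F_q$, Lemma~\ref{L4.1} would give $x\ne x'$ in $\mu$ with $G(x)=G(x')$.

Taking $\zeta=1$, we find that $\phi$ is exceptional, so it permutes $\mu$. For $\zeta\ne1$, the curve $Z_\zeta$ would then have $q+1$ rational points but no component defined over $\Bbb F_q$. Hence $\psi(\mu)=\{1\}$.

$2^\circ$ We show that $t=1$. As $z\to\infty$, exactly $t$ solutions of $\phi(x)=z$ tend to $\infty$; call this set $J$. Each other solution $x_i$ tends to a pole $b_i$. Apply Lemma~\ref{L3.1}~(i) to the power sums of $\phi$. As in the proof of \eqref{2.1}, the differential $\sum_i\omega_{b_i^*}(x_i)$ on the Galois closure of $\phi$ has a zero of order at least a constant times $q$. The genus and the degree of the polar divisor are bounded, so this differential is $0$.

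Its residue at any place over $z=0$ is $tB-sA$, where $A$ counts the $i$ with $x_i=0$ and $B$ counts those with $x_i=b_i^*$. Since $p$ is large, $tB=sA$. As $A\le t$, we get $A\in\{0,t\}$. Thus the set of $t$ solutions that vanish at such a place is either equal to $J$ or disjoint from it.

It follows that these sets and $J$ belong to one system of blocks for the geometric monodromy group. So $\phi$ has a right composition factor of degree $t$ that is totally ramified at $0$ and $\infty$. Then $\phi$ is a function of $x^t$, and $\mu_t$ consists of symmetries of $R$. Hence $t=1$. Since $sm\equiv1\pmod{q+1}$, $s$ is odd.

$3^\circ$ Let $s\ge3$. Write $\phi=\phi_1\circ\phi_2$ over $\Bbb F_q$, where $\phi_1$ is indecomposable of degree greater than $1$, and let $n=\deg\phi_2$. The fibers of $\phi$ over $0$ and $\infty$ have multiplicities $(1,s,\dots,s)$. So $\phi_1$ is unramified at $\phi_2(0)$ and $\phi_2(\infty)$, and each of these two points contributes at least $\frac23(n-1)$ to the Riemann--Hurwitz sum for $\phi_2$.

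Any other point of $\phi_1^{-1}\{0,\infty\}$ has multiplicity dividing $s$. If its multiplicity were less than $s$, it would contribute at least $\frac23n$, and the sum would exceed $2n-2$. Hence the fibers of $\phi_1$ over $0$ and $\infty$ also have multiplicities $(1,s,\dots,s)$. By Lemma~\ref{L4.2}, $s=3$ and $\phi_1$ has type $(3,3,3)$.
\end{proof}

\section{Proof of Theorem~\ref{T1.3}}

Now $a$ and $b$ are the coefficients of $h=x^2+bx+a$, and $m=2-r$. The substitution $(r,a,b)\mapsto(4-r,1/a,b/a)$ replaces $G(x)$ with a constant multiple of $G(1/x)$. By \cite[Theorem~A]{Hou15}, for odd $q$ and $r=1$, $f$ is a PP if and only if $\Delta$ is a square of $\Bbb F_q^*$ and either $a=b^{1-q}$ or $b^2-a^2b^{q-1}-3a=0$. By \eqref{3.1}, this settles all $r\equiv1\pmod{q+1}$.

The function $R$ is constant if and only if $a=b^{1-q}$. In that case, $f$ is a PP if and only if $\gcd(r,q-1)=\gcd(m,q+1)=1$ and $h$ has no root in $\mu$. By the result for $r=1$, the last condition says that $\Delta$ is a square of $\Bbb F_q^*$. This is case (i). If $\gcd(h,h^*)$ has degree one, its root is fixed by $z\mapsto z^*$ and so lies in $\mu$; then $f$ is not a PP. It remains to treat $\deg R=2$.

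Let $p\ge5$, and let $A\ne0$ satisfy $A^2+A+7=0$. Put
\[
h_A=x^2-Ax+A,\qquad k_A=Ax^2-Ax+1,\qquad g_A=x^2+(A-2)x+1.
\]
Each of these has discriminant $A(A-4)\ne0$, and $g_A(1)\ne0$. The first two are coprime, since $h_A-k_A=(1-A)(x^2-1)$, $h_A(1)=1$ and $h_A(-1)^2=-27$. Expanding both sides shows that
\begin{equation}\label{5.1}
xh_A^3-k_A^3=(x-1)g_A^3.
\end{equation}
So $\phi_A=x(h_A/k_A)^3$ has degree $7$ and multiplicities $(1,3,3)$ over each of $0,1,\infty$.

\begin{proof}[Proof of Theorem~\ref{T1.3}]
($\Rightarrow$) Let $\deg R=2$. Since $b\ne0$, $R$ has no nontrivial symmetry. By Theorem~\ref{T1.1}, $sm\equiv t\pmod{q+1}$ with $s,t$ bounded.

$1^\circ$ Assume that $t=0$, so that $\psi(x)=x^m$ has bounded image on $\mu$. Let $\iota$ be the involution with $R\circ\iota=R$. On $\mu$, the function $\iota(x)/x$ avoids $\ker\psi\setminus\{1\}$. By Lemma~\ref{L4.1} it has no simple zero or pole, so $\iota$ preserves $\{0,\infty\}$. Since $\iota(x)\ne-x$, we get $R(0)=R(\infty)$, that is, $a\in\mu$. Hence
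\[
R=a\,\frac{y+b}{y+ab^q},\qquad y=x+\frac ax,\qquad\iota(x)=\frac ax.
\]
If $\psi(a)$ were a square in $\psi(\mu)$, then $a/x^2$ would lie in $\ker\psi\setminus\{1\}$ for some $x\in\mu$. So $|\psi(\mu)|$ is even and $a^{(q+1)/2}=-1$. Let $\beta^2=a$. Then $\beta^*=-\beta$. So Frobenius interchanges the two branch points $R(\pm\beta)$, and they are not in $\mu$.

Let $1\ne\zeta\in\psi(\mu)$. Each component of the curve $R(x')=\zeta R(x)$ has a point with $x'=0$. There $R(x)=a/\zeta$, so $x\ne0,\infty$ and $R$ is unramified at $x$. Thus $x'/x$ has a simple zero. By Lemma~\ref{L4.1} and the injectivity of $G$, no component is defined over $\Bbb F_q$.

It follows that the sets $\zeta R(\mu)$ with $\zeta\in\psi(\mu)$ have bounded pairwise intersections. Each has at least $(q+1)/2$ elements, so $|\psi(\mu)|=2$ and $m\equiv(q+1)/2$. Also, the curve $R(x')=-R(x)$ is reducible, so $R$ and $-R$ have the same branch points. These points are $a(b\pm2\beta)/(ab^q\pm2\beta)$. Either they are $0$ and $\infty$, which gives $b^2=4a$, or their sum is $0$, which gives $b^{q+1}=4$. This is case (iv).

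$2^\circ$ Assume that $t\ne0$ and $b^2=4a$. We may take $0<m<(q+1)/2$. Let $z$ be the double pole of $R$, and let $\delta=1-z^*/z$, so that $\delta\ne0,1$. Let $k$ be bounded and $km\equiv e\pmod{q+1}$ with $1\le e\le q$. By Lemma~\ref{L3.1}~(i), the coefficient of $Y^{2k-1}$ in
\[
(1+Y)^{e-1}(\delta+Y)^{2k-1}
\]
is $0$. For $k=1$, this gives $(m-1)\delta=-1$. For $k=2$, it then gives $(\delta^2-1)/3=0$. So $\delta=-1$ and $m\equiv2\pmod p$.

Suppose that $2sm>q+1$, and take the least $k$ with $km>q+1$. Then $k\le2s$ and $e\equiv2k-1\pmod p$. The coefficient is now $\pm\binom{2k-2}{k-1}\ne0$, which is a contradiction. Hence $2sm\le q+1$, so $sm=t$ and $m=2$. But then all values of $G$ are squares in $\mu$. So this case does not occur.

$3^\circ$ Assume that $t\ne0$ and $b^2\ne4a$. Then Theorem~\ref{T1.2} applies. Up to the above substitution, $m\equiv1$ or $3m\equiv1\pmod{q+1}$. The former gives case (ii). In the latter, $\phi=xR^3$ permutes $\mu$ and has prime degree $7$, so it has type $(3,3,3)$ by step $3^\circ$ of Section 4.

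Over $\Bbb C$, such covers with given branch points correspond to conjugacy classes of subgroups of index $7$ in the triangle group $\Bbb Z[\mu_3]\rtimes\mu_3$. There are two classes, one for each ideal of norm $7$. Since tame covers lift, there are at most two such covers in characteristic $p$. The two covers $\phi_A$ are not isomorphic, because an isomorphism would fix $0$, $1$ and $\infty$. Therefore $\phi$ is a constant multiple of $\phi_A(x/\lambda)$ for some $A$ and $\lambda$, that is,
\begin{equation}\label{5.2}
h=\lambda^2h_A(x/\lambda),\qquad h^*=k_A(x/\lambda).
\end{equation}
Comparing coefficients, we see that \eqref{5.2} is equivalent to the conditions $A=b^2/a\in\Bbb F_q$ and $\lambda=-a/b\in\mu$.

The discriminant of $g_A$ is $A^2\Delta\ne0$. If $\Delta$ were a nonsquare, the roots of $g_A$ would be conjugate with product $1$, and so would lie in $\mu$. By \eqref{5.1}, $\phi_A$ would then take the value $1$ three times on $\mu$. Hence we have case (iii).

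\medskip

($\Leftarrow$) Here we assume only that $p\ge5$. Cases (i) and (ii) were treated above.

$1^\circ$ In case (iii), \eqref{5.2} holds with $A\in\Bbb F_q$ and $\lambda\in\mu$. So $h$ has no root in $\mu$, and $G^3=\lambda^7\phi_A(x/\lambda)$ on $\mu$. It suffices to show that $\phi_A$ is injective on $\mu$. Since $(2A+1)^2=-27$, we have $\mu_3\subset\Bbb F_q$.

Let $\mathcal E$ be the elliptic curve $y^3=x(x-1)$ with origin $O=(1,0)$, and let $\mathrm{Fr}$ be its usual $q$th power Frobenius map. The group $\mu_3$ acts on $\mathcal E$ through $y$, with quotient map $x$. Negation is $(x,y)\mapsto(1/x,-y/x)$. By \eqref{5.1},
\[
\Phi(x,y)=\bigl(\phi_A(x),\;y\,h_Ag_A/k_A^2\bigr)
\]
is an isogeny of degree $7$ that commutes with $\mathrm{Fr}$ and with $\mu_3$. The six nonzero points of its kernel lie over the roots of $g_A$. These roots are distinct elements of $\Bbb F_q$ with product $1$. So they are not in $\mu$, and $\mathrm{Fr}$ acts on $\ker\Phi$ as an element of $\mu_3$.

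Suppose that $\phi_A(x)=\phi_A(x')$ with $x,x'\in\mu$. Choose points $P,P'$ over $x,x'$ with $\Phi P=\Phi P'$. Since $x^q=1/x$ and $x'^q=1/x'$, we have $\mathrm{Fr}\,P=-\zeta P$ and $\mathrm{Fr}\,P'=-\zeta'P'$ for some $\zeta,\zeta'\in\mu_3$. If $\zeta=\zeta'$, then $\mathrm{Fr}$ acts as $-\zeta$ on $P-P'\in\ker\Phi$. Since $\mathrm{Fr}^3$ is the identity on $\ker\Phi$, this forces $P=P'$. If $\zeta\ne\zeta'$, then $\mu_3$ fixes $\Phi P$. So $\phi_A(x)\in\{0,1,\infty\}\cap\mu=\{1\}$, and $x=x'=1$.

$2^\circ$ In case (iv), $b^2=4a$ implies $b^{q+1}=-4$. So in both alternatives $ab^q\ne b$. Hence $\deg R=2$, $h$ has no root in $\mu$, and $R(a/x)=R(x)$. On $\mu$ we have $G=x^{(q+1)/2}R$, so $G(a/x)=-G(x)$. It therefore suffices to show that $R(x')\ne-R(x)$ for all $x,x'\in\mu$.

If $b^2=4a$, the values of $R$ are squares in $\mu$. Since $r$ is odd, so is $(q+1)/2$, and $-1$ is not a square in $\mu$.

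If $b^{q+1}=4$, let $\beta^2=a$ and $M(x)=(x+\beta)/(x-\beta)$. Then $M^{q+1}=-1$ on $\mu$, and $b/2\in\mu$. We have
\[
4\beta h=(b+2\beta)(x+\beta)^2-(b-2\beta)(x-\beta)^2,
\]
and the same formula holds for $ah^*$ with $4a/b$ in place of $b$. Hence $R$ is a constant multiple of $(cM^2-1)/(cM^2+1)$, where $c=M(b/2)$. So $R(x')=-R(x)$ would give $M(b/2)M(x)M(x')=\pm1$. This is impossible, because the $(q+1)$st power of the left side is $-1$.
\end{proof}

\end{document}
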